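\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator{\disc}{disc}
\newcommand{\FORMULA}{\mathsf{FORMULA}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\GIP}{\mathsf{GIP}}
\newcommand{\MCSP}{\mathsf{MCSP}}
\newcommand{\MKtP}{\mathsf{MKtP}}
\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bool}{\{0,1\}}
\newcommand{\boolpm}{\{-1,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Lower Bounds for de Morgan Formulas\\ of Low-Communication Leaf Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

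\begin{abstract}
Kabanets, Koroth, Lu, Myrisiotis, and Oliveira (2020) proved nearly quadratic lower bounds against $\FORMULA[s]\circ\G$, the class of size-$s$ de Morgan formulas with leaves from $\G$, whenever $\G$ has low randomized multiparty communication complexity. Their proof rests on Reichardt's theorem on the approximate degree of formulas, which comes from span programs and quantum query algorithms. We give a short proof that uses none of these. We read OR as addition and NOT as inversion in the right half-plane, and apply the maximum modulus principle. This yields:
\begin{itemize}
\item A self-contained proof of their average-case lower bound for Generalized Inner Product, at full strength and with an explicit constant.
\item Their lower bounds for $\MKtP$ (with one exponent corrected) and $\MCSP$, from the same lemma.
\item As a by-product, an explicit $\eps$-approximating polynomial of degree $O(\sqrt s\log(1/\eps))$ for every formula of size $s$.
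\end{itemize}
\end{abstract}

\section{Introduction}

How much does a de Morgan formula gain if its leaves may compute functions that are easy for communication protocols? Tal \cite{Tal16,Tal17} studied bipartite formulas, in which each leaf sees one half of the input, and showed that they need nearly quadratic size to compute Inner Product. Kabanets, Koroth, Lu, Myrisiotis, and Oliveira \cite{KKLMO20} extended this to leaves with cheap randomized number-on-forehead protocols. Such leaves include parities, halfspaces, and low-degree polynomial threshold functions.

The hard step in these proofs is the theorem that a size-$s$ formula is approximated pointwise by a real polynomial of degree $O(\sqrt s)$. The proofs of that theorem known to us all use span programs or related spectral machinery:
\begin{itemize}
\item[--] Reichardt \cite{Rei11}, completing a line of work that includes \cite{FGG08,ACRSZ10}, gives a quantum algorithm making $O(\sqrt s)$ queries. Its acceptance probability is the polynomial \cite{BBCMW01}.
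\item[--] Jeffery and Kimmel \cite{JK17} simplify the part that is specific to formulas. They turn the formula into a series-parallel network and bound span program witness sizes by effective resistances. They then invoke the general quantum algorithm for span programs.
\item[--] Wang \cite{Wan26} recently obtained a polynomial that also has optimal coefficient norm $2^{O(\sqrt s)}$, by building a suitable span program and converting it into a polynomial.
\end{itemize}
We show that the lower bounds need neither this machinery nor a polynomial of low degree. A bounded holomorphic function serves equally well, and one can be written down directly from the formula.

\subsection{Results}

Let $R^{(k)}_\delta(\G)$ be the largest $\delta$-error randomized $k$-party number-on-forehead communication complexity of a function in $\G$. Let $\GIP^k_n$ be the Generalized Inner Product function, $\MKtP$ the Minimum Kt Problem, and $\MCSP$ the Minimum Circuit Size Problem. Definitions appear in Section~\ref{sec:prelim}. We prove the following theorem of \cite[Theorem 1]{KKLMO20}. Item~1 is the central statement.

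\begin{theorem}[Lower bounds]\label{thm:main}
Let $k\ge2$ divide $n$, let $0<\eps\le1/2$, and let $\G$ be any class of functions on $n$ bits.
\begin{enumerate}
\item If a function in $\FORMULA[s]\circ\G$ agrees with $\GIP^k_n$ on at least a $1/2+\eps$ fraction of the inputs, then
\[
s\;\ge\;\frac{n^2}{75^2\cdot k^2\cdot16^k\cdot\big(R^{(k)}_{\eps/(2n^2)}(\G)+\log n\big)^2\cdot\log^2(1/\eps)}.
\]
\item If $\MKtP\in\FORMULA[s]\circ\G$, then $s=\widetilde\Omega\big(n^2/(k^2\cdot16^k\cdot R^{(k)}_{1/3}(\G)^2)\big)$.
\item If $\MCSP\in\FORMULA[s]\circ\XOR$, then $s=\widetilde\Omega(n^2)$.
\end{enumerate}
\end{theorem}

Our proof of Item~1 gives slightly more: the protocols at the leaves only need error $1/(64\sqrt s)$, however small $\eps$ is (Theorem~\ref{thm:gip}).

Item~2 is printed in the February 2020 version of \cite{KKLMO20} with $R^{(k)}_{1/3}(\G)$ to the first power. That form cannot hold in general. If $k=2$ and $\G$ contains all functions, then one leaf suffices and $R^{(2)}_{1/3}(\G)\le n/2+1$, so it would read $1=\widetilde\Omega(n)$. The argument given there yields the square, as above. The two forms coincide when the communication cost is polylogarithmic.

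\subsection{Techniques}

Let $C=F(g_1,\dots,g_s)$, where $F$ is a formula. The proof has two steps.

\medskip
\noindent\textbf{(A)} \emph{A formula extends to a bounded holomorphic function.} Assign to every gate a complex number with positive real part, where large means true and small means false. An OR gate adds its inputs. A NOT gate above a subformula with $m$ leaves maps $Y$ to $m/Y$. Both operations preserve the right half-plane, so no pole ever appears. If true leaves are at least $T$ and false leaves are at most $1/T$, then the output is at least $T$ or at most $s/T$. These cases separate once $T\gg\sqrt s$, and this is the source of the square root. A change of variables gives a bounded function $\Phi$ on the unit polydisc that is close to $F$ within distance about $1/\sqrt s$ of the Boolean points.

\medskip
\noindent\textbf{(B)} \emph{Correlation propagates inwards.} Suppose that $C$ correlates with $f$, and consider the bounded function of one variable
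\[
\psi(z)=\Exp_x\big[f(x)\,\Phi(zg_1(x),\dots,zg_s(x))\big],\qquad |z|<1 .
\]
By \textbf{(A)}, $\psi$ is large at a point $1-\Theta(1/\sqrt s)$. Its Taylor coefficients are combinations of correlations between $f$ and products of leaves. If $f$ has small discrepancy, then $\psi$ is therefore tiny near $0$. The maximum modulus principle limits how tiny it can be, and this limit is the lower bound. For a randomized leaf we simply substitute the expected output of its protocol.

\medskip
Several ingredients are borrowed. Reducing correlation with a formula to correlation with products of its leaves is Tal's idea \cite{Tal16}, carried over to randomized multiparty protocols in \cite{KKLMO20}. The recursion in \textbf{(A)} is the series-parallel rule for a weighted electrical network. Its closest precedent is the resistance calculation of \cite{JK17}, and related scalar recursions appear in \cite{FGG08,ACRSZ10}. That such networks preserve the right half-plane is classical \cite{Bru31}. Error reduction by a majority polynomial is standard \cite{BNRW07}. The last step of \textbf{(B)} is the usual proof of Hadamard's three-circles theorem, which has been applied in a similar spirit to population recovery \cite{MS13}. Our contribution is to evaluate the network at complex weights and to use the resulting function itself as the approximator. This removes the span program and its spectral analysis.

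\subsection{Concluding remarks}

Besides the two elementary facts of complex analysis in Section~\ref{sec:analysis}, the proof of Item~1 uses only the discrepancy bound of Babai, Nisan, and Szegedy \cite{BNS92}, which we reprove in a paragraph. The algorithms and generators of \cite{KKLMO20} are not our subject, but the approximate degree theorem on which they rely also follows from \textbf{(A)} in a few lines (Appendix~\ref{app:poly}). We do not recover the coefficient bound of \cite{Wan26}. It would be interesting to obtain it from a variant of our recursion.

\subsection{Organization}

Section~\ref{sec:lb} proves Item~1 of Theorem~\ref{thm:main}, and Section~\ref{sec:prg} proves Items~2 and~3. The appendix contains the discrepancy bound and the approximating polynomial.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$, and $\widetilde\Omega$ hides powers of $\log n$. Boolean functions take values in $\boolpm$, with $1$ meaning true. For $w,\phi\colon\bool^n\to\mathbb R$, let $\ip w\phi=\sum_xw(x)\phi(x)$ and $\|w\|_1=\sum_x|w(x)|$. For $\alpha\in\mathbb Z_{\ge0}^s$, let $|\alpha|=\sum_i\alpha_i$ and $y^\alpha=\prod_iy_i^{\alpha_i}$. At most $s^j$ such $\alpha$ have $|\alpha|=j$.

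\subsection{De Morgan formulas and extensions}

A de Morgan formula $F$ is a tree of binary AND, binary OR, and NOT gates. Its size $|F|$ is its number of leaves. By de Morgan's law we may assume, at no cost in size, that only OR and NOT gates occur. We give each leaf its own variable. The class $\FORMULA[s]\circ\G$ consists of the functions $F(g_1,\dots,g_s)$ with $|F|=s\ge1$ and $g_i\in\G$. Smaller formulas are included, since $g=g\vee g$. The class $\XOR$ consists of the parities and their negations.

\subsection{Communication complexity}

Write $x\in\bool^n$ as $k$ rows $x^{(1)},\dots,x^{(k)}\in\bool^{N}$, where $N=n/k$ is the number of columns. In this notation,
\[
\GIP^k_n(x)=(-1)^{\sum_{j=1}^N\prod_{i=1}^kx^{(i)}_j}.
\]
In a number-on-forehead protocol, player $i$ sees every row except $x^{(i)}$. The players broadcast bits, and the transcript determines the output. Randomized protocols use public coins, and we count every cost as at least $1$.

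A \emph{cylinder intersection} is a product $\chi=\chi_1\cdots\chi_k$, where $\chi_i\colon\bool^n\to\bool$ does not depend on $x^{(i)}$. These functions include the constant $1$ and are closed under products. The \emph{discrepancy} of $w$ is $\disc(w)=\max_\chi|\ip w\chi|$.

\begin{fact}\label{fact:protocol}
The expected output of a randomized protocol of cost $R$ is a linear combination of cylinder intersections whose coefficients sum to at most $2^R$ in absolute value.
\end{fact}

\begin{proof}
Fix the coins. An input produces a given transcript exactly when each player's messages agree with it, so the indicator of this event is a cylinder intersection. The output is a signed sum of at most $2^R$ such indicators. Now average over the coins.
\end{proof}

\begin{lemma}[\cite{BNS92}; proved in Appendix~\ref{app:bns}]\label{lem:bns}
For every cylinder intersection $\chi$ and uniform $x$,
\[
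\big|\Exp_x[\GIP^k_{kN}(x)\,\chi(x)]\big|\le(1-4^{1-k})^N\le2^{-4N/4^k}.
\]
\end{lemma}

\subsection{Complex analysis}\label{sec:analysis}

Let $\D=\{z\in\mathbb C:|z|<1\}$. We use two textbook facts (see, e.g., \cite[Chapters 1--2]{Hor90}).
\begin{itemize}
\item \emph{Cauchy's estimates.} If $\Phi$ is holomorphic on $\D^s$ and $|\Phi|\le M$, then $\Phi(y)=\sum_\alpha c_\alpha y^\alpha$ on $\D^s$, where $|c_\alpha|\le M$ for all $\alpha$.
\item \emph{The maximum modulus principle.} A function holomorphic on a neighborhood of a closed annulus in $\mathbb C$ attains its maximum modulus over that annulus on the boundary.
\end{itemize}

\subsection{Minimization problems}

The quantity $\Kt(x)$ is the least value of $|M|+\log\tau$ over programs $M$ that output $x$ within $\tau$ steps. Given $x\in\bool^n$ and a threshold $\theta$, $\MKtP$ asks whether $\Kt(x)\le\theta$. For $n$ a power of two, $\MCSP$ asks whether the function with truth table $x$ has a circuit of size at most $\theta$. Our lower bounds hold for a fixed threshold $\theta=\theta(n)$, with $x$ as the only input.

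\section{Lower bounds}\label{sec:lb}

This section proves the following statement, from which Item~1 of Theorem~\ref{thm:main} will follow at once.

\begin{theorem}\label{thm:gip}
Let $0<\eps\le1/2$. If $C\in\FORMULA[s]\circ\G$ agrees with $\GIP^k_n$ on at least a $1/2+\eps$ fraction of the inputs, then
\[
\frac{n}{k\cdot4^k}\;\le\;25\sqrt s\cdot\Big(R^{(k)}_{1/(64\sqrt s)}(\G)+\log(2s)\Big)\cdot\log(1/\eps).
\]
\end{theorem}

We begin with step \textbf{(A)}.

\begin{lemma}[Holomorphic approximation]\label{lem:holo}
Let $F$ be a formula of size $s$, and let $0<\eps\le1/2$. There is a holomorphic function $\Phi$ on $\D^s$ with $|\Phi|\le4/\eps$ such that
\[
|\Phi(y)-F(b)|\le\eps
\]
whenever $b\in\boolpm^s$ and $y\in(-1,1)^s$ satisfy $b_iy_i\ge1-1/(16\sqrt s)$ for all $i$.
\end{lemma}

\begin{proof}
For each subformula $H$, define a function $Y_H$ of $y\in\D^s$ by
\[
Y_{\text{leaf }i}=\frac{1+y_i}{1-y_i},\qquad Y_{H\vee H'}=Y_H+Y_{H'},\qquad Y_{\neg H}=\frac{|H|}{Y_H}.
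\]
At a leaf the real part is $(1-|y_i|^2)/|1-y_i|^2>0$. Sums and reciprocals preserve positivity of the real part. Hence every $Y_H$ is holomorphic on $\D^s$, with positive real part.

Let $T=16\sqrt s$, and let $b$ and $y$ be as in the statement. Then every $Y_H(y)$ is a positive real number, and
\begin{equation}\label{eq:invariant}
H(b)\text{ true}\ \Longrightarrow\ Y_H(y)\ge T,\qquad\qquad H(b)\text{ false}\ \Longrightarrow\ Y_H(y)\le|H|/T.
\end{equation}
Indeed, a true leaf has value at least $1/(1-y_i)\ge T$, and a false leaf has value at most $1+y_i\le1/T$. A true OR has a summand that is at least $T$. At a false OR the two upper bounds add. At a NOT gate, the map $Y\mapsto|H|/Y$ exchanges the two conclusions.

It remains to turn $Y_F$ into a bounded function with small error. Put
\[
p=\frac{Y_F}{Y_F+\sqrt s},\qquad q=1-p=\frac{\sqrt s}{Y_F+\sqrt s}.
\]
Since $\operatorname{Re}Y_F>0$, both are holomorphic and have modulus at most $1$ on $\D^s$. Let $m$ be the least odd integer with $2^m\ge1/\eps$, and define
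\[
\Phi=\sum_{j>m/2}\binom mjp^jq^{m-j}-\sum_{j<m/2}\binom mjp^jq^{m-j}.
\]
Then $|\Phi|\le2^m\le4/\eps$. If $F(b)$ is true, then \eqref{eq:invariant} gives $0<q\le1/16$ at $y$, and so
\[
0\le1-\Phi(y)=2\sum_{j<m/2}\binom mjp^jq^{m-j}\le2^m\cdot16^{-m/2}=2^{-m}\le\eps.
\]
If $F(b)$ is false, then $Y_F(y)\le s/T=\sqrt s/16$. Thus $0<p\le1/16$, and symmetrically $0\le1+\Phi(y)\le\eps$.
\end{proof}

Next comes step \textbf{(B)}. We state it for an arbitrary weight function $w$, so that it also covers Section~\ref{sec:prg}.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $C=F(g_1,\dots,g_s)$, where $F$ is a formula of size $s$. Let $h_1,\dots,h_s\colon\bool^n\to[-1,1]$ satisfy $|h_i-g_i|\le1/(32\sqrt s)$ pointwise. Suppose that $\|w\|_1\le1$, $K\ge1$, $\Delta>0$, and
\begin{equation}\label{eq:products}
|\ip w{h^\alpha}|\le\Delta\cdot K^{|\alpha|}\qquad\text{for all }\alpha\in\mathbb Z_{\ge0}^s.
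\end{equation}
If $|\ip wC|\ge2\eps$ for some $0<\eps\le1/2$, then
\[
\log(1/\Delta)\le100\sqrt s\cdot\log(2sK)\cdot\log(1/\eps).
\]
\end{lemma}

\begin{proof}
Take $\Phi=\sum_\alpha c_\alpha y^\alpha$ from Lemma~\ref{lem:holo}, let $M=4/\eps$, and define
\[
\psi(z)=\sum_xw(x)\,\Phi\big(zh_1(x),\dots,zh_s(x)\big).
\]
This function is holomorphic on $\D$, and $|\psi|\le M$ there.

Let $r=1-1/(32\sqrt s)$. For all $x$ and $i$ we have $g_i(x)\cdot rh_i(x)\ge r^2\ge1-1/(16\sqrt s)$. Lemma~\ref{lem:holo} therefore gives $|\psi(r)-\ip wC|\le\eps$, and hence $|\psi(r)|\ge\eps$.

Let $\rho=1/(2sK)$, so that $\rho<r$. For $|z|=\rho$, Cauchy's estimates and \eqref{eq:products} give
\[
|\psi(z)|=\Big|\sum_\alpha c_\alpha z^{|\alpha|}\ip w{h^\alpha}\Big|\le M\Delta\sum_{j\ge0}(sK\rho)^j=2M\Delta.
\]

Finally, let $d=\lceil96\sqrt s\log(1/\eps)\rceil$. Then
\begin{equation}\label{eq:rd}
r^d\le e^{-3\log(1/\eps)}<\eps^4\le\eps/M.
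\end{equation}
Apply the maximum modulus principle to $\psi(z)/z^d$ on $\rho\le|z|\le\tau$, and let $\tau\uparrow1$. We obtain
\[
M<\frac{|\psi(r)|}{r^d}\le\max\Big\{M,\ \frac{2M\Delta}{\rho^d}\Big\}.
\]
Thus $2\Delta>\rho^d$. In other words, $\log(1/\Delta)<1+d\log(2sK)$, which implies the stated bound.
\end{proof}

\begin{corollary}\label{cor:disc}
Let $\|w\|_1\le1$, $\disc(w)\le\Delta$, and $0<\eps\le1/2$. If $|\ip wC|\ge2\eps$ for some $C\in\FORMULA[s]\circ\G$, then
\[
\log(1/\Delta)\le100\sqrt s\cdot\Big(R^{(k)}_{1/(64\sqrt s)}(\G)+\log(2s)\Big)\cdot\log(1/\eps).
\]
\end{corollary}

\begin{proof}
Let $R=R^{(k)}_{1/(64\sqrt s)}(\G)$. Let $h_i$ be the expected output of a protocol for the leaf $g_i$ with cost at most $R$ and error at most $1/(64\sqrt s)$. Then $|h_i-g_i|\le1/(32\sqrt s)$. By Fact~\ref{fact:protocol} and closure under products, $h^\alpha$ is a combination of cylinder intersections whose coefficients sum to at most $2^{R|\alpha|}$ in absolute value. So Lemma~\ref{lem:transfer} applies with $K=2^R$.
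\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gip}]
Let $w=2^{-n}\cdot\GIP^k_n$. Then $\|w\|_1=1$ and $\ip wC\ge2\eps$. By Lemma~\ref{lem:bns}, we may apply Corollary~\ref{cor:disc} with $\log(1/\Delta)=4n/(k\cdot4^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
The bound is trivial if $s\ge n^2$ or $n<16$. Otherwise $\eps/(2n^2)\le1/(64n)\le1/(64\sqrt s)$ and $\log(2s)\le3\log n$. Theorem~\ref{thm:gip} then gives
\[
\frac n{k\cdot4^k}\le75\sqrt s\cdot\Big(R^{(k)}_{\eps/(2n^2)}(\G)+\log n\Big)\cdot\log(1/\eps).\qedhere
\]
\end{proof}

\section{Lower bounds from pseudorandom distributions}\label{sec:prg}

As in \cite{CKLM19,KKLMO20}, the remaining items come from pseudorandom distributions supported on strings of low complexity. Let $\mu$ be a distribution on $\bool^n$, and put $w=(\mu-2^{-n})/2$, so that $\|w\|_1\le1$. Suppose that $C$ accepts the whole support of $\mu$ but at most half of all strings. Then $\ip wC\ge1/2$, and the results above apply with $\eps=1/4$. In both proofs we may assume that $n$ is large and that $s\le n^2$.

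\subsection{$\MKtP$ lower bounds}

We use the generator of \cite{KKLMO20}, which appends values of $\GIP$ on disjoint blocks. Bounding its discrepancy directly avoids a hybrid argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2]
Let $t=\lceil c\log n\rceil$ for a large constant $c$, and let $L=\lfloor n/(kt)\rfloor$. If $L<2$, the bound is trivial. Otherwise, choose $t$ disjoint blocks of $L$ columns. In block $j$, let $a_j$ be one bit of the first column, and let $f_j(x)$ be $(-1)^{a_j}$ times the value of $\GIP$ on the other $L-1$ columns. Let $\mu$ be uniform on the $2^{n-t}$ strings with $f_1=\dots=f_t=1$.

Such a string can be computed in polynomial time from $n$, $k$, $t$, and its $n-t$ bits other than $a_1,\dots,a_t$. Its $\Kt$ complexity is thus at most $n-t+O(\log n)$, which is at most $n-2$ if $c$ is large enough. Fewer than half of all strings have $\Kt\le n-2$. So we take $C$ to be $\MKtP$ with threshold $n-2$.

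Since $\mu=2^{-n}\prod_j(1+f_j)$, we have
\[
w=2^{-n-1}\sum_{\emptyset\ne J\subseteq\{1,\dots,t\}}\ \prod_{j\in J}f_j.
\]
For each $J$, pick a block in $J$ and fix all bits outside its last $L-1$ columns. The product becomes $\pm\GIP$ on these columns, and a cylinder intersection remains a cylinder intersection. Lemma~\ref{lem:bns} thus gives $\disc(w)\le2^{t-4(L-1)/4^k}$. By repetition and majority vote, $R^{(k)}_{1/(64\sqrt s)}(\G)=O(R^{(k)}_{1/3}(\G)\log n)$. Corollary~\ref{cor:disc} now yields
\[
4(L-1)/4^k-t\le O\big(\sqrt s\cdot R^{(k)}_{1/3}(\G)\cdot\log n\big).
\]
As $L-1\ge n/(3kt)$, it follows that $s=\Omega\big(n^2/(k^2\cdot16^k\cdot R^{(k)}_{1/3}(\G)^2\cdot\log^4n)\big)$.
\end{proof}

\subsection{$\MCSP$ lower bounds}

Following \cite{KKLMO20}, we use the small-bias distribution of \cite{AGHP92}. We also need the fact that multiplication in $\mathbb F_{2^\ell}$, in a polynomial basis, has circuits of size $O(\ell\log\ell\log\log\ell)$ \cite{Sch77,GG13}.

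\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 3]
Let $\ell=\lfloor n/\log^5n\rfloor$. For uniform $a,b\in\mathbb F_{2^\ell}$ and $0\le i<n$, let $x_i$ be the inner product modulo $2$ of the coordinate vectors of $a^i$ and $b$. Let $\mu$ be the distribution of $x$. For a nonempty set $I$, the parity $\bigoplus_{i\in I}x_i$ is unbiased over the choice of $b$ unless $\sum_{i\in I}a^i=0$. This happens for fewer than $n$ values of $a$. Hence $|\ip w\phi|\le n/2^\ell$ for every $\phi\in\XOR$, and also for constant $\phi$, since $w$ sums to zero.

With $b$ and the powers $a^{2^j}$ hard-wired, the map $i\mapsto x_i$ takes $\log n$ field multiplications. It therefore has circuits of size $O(\ell\log^3n)=o(n/\log n)$. By counting, fewer than half of all truth tables have circuits of size at most $n/(10\log n)$. So we take $C$ to be $\MCSP$ with this threshold.

A product of parities is a parity up to sign. Lemma~\ref{lem:transfer} therefore applies with $h_i=g_i$, $K=1$, and $\Delta=n/2^\ell$. It gives $\ell-\log n\le200\sqrt s\log(2s)$, and so $s=\Omega(n^2/\log^{12}n)$.
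\end{proof}

\appendix

\section{Proofs of auxiliary results}

\subsection{The discrepancy of Generalized Inner Product}\label{app:bns}

The argument is that of \cite{BNS92}.

\begin{proof}[Proof of Lemma~\ref{lem:bns}]
The second inequality follows from $1-a\le2^{-a}$ for $a\ge0$. We prove the first for all $k\ge1$ and $N\ge0$ by induction on $k$, with the convention $0^0=1$. For $k=1$ the function $\chi$ is constant, and a parity of $N\ge1$ bits has mean zero.

For $k\ge2$, let $f=\GIP^k_{kN}$ and write $x=(u,v)$, where $v=x^{(k)}$. Since $\chi_k$ depends only on $u$, the Cauchy--Schwarz inequality gives
\[
\big|\Exp_x[f\chi]\big|^2\le\Exp_{v,v'}\ \Exp_u\Big[f(u,v)f(u,v')\prod_{i<k}\chi_i(u,v)\chi_i(u,v')\Big].
\]
Fix $v$ and $v'$, let $J=\{j:v_j\ne v'_j\}$, and fix the columns of $u$ outside $J$. Then $f(u,v)f(u,v')$ is the $(k-1)$-party $\GIP$ on the columns in $J$, and the product over $i<k$ is a $(k-1)$-party cylinder intersection. The set $J$ is uniformly random, so by induction the right-hand side is at most
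\[
\Exp_J\big[(1-4^{2-k})^{|J|}\big]=(1-2\cdot4^{1-k})^N\le(1-4^{1-k})^{2N}.\qedhere
\]
\end{proof}

\subsection{Explicit approximating polynomials for formulas}\label{app:poly}

The following result is not used above. We derive it from Lemma~\ref{lem:holo} with a classical truncation of power series (cf.~\cite{Bab58}).

\begin{theorem}[\cite{Rei11,BNRW07}]
For every formula $F$ of size $s$ and every $0<\eps\le1/2$, there is a real polynomial $P$ of degree less than $96\sqrt s\log(1/\eps)$ such that $|P(b)-F(b)|\le2\eps$ for all $b\in\boolpm^s$.
\end{theorem}

\begin{proof}
Take $\Phi$, $M$, $r$, and $d$ as in the proof of Lemma~\ref{lem:transfer}. Let $\Phi_j$ be the homogeneous part of degree $j$ in the Taylor series of $\Phi$. Its coefficients are real, because $\Phi$ is real at real points. Define
\[
P=\sum_{j<d}(r^j-r^{2d-j})\,\Phi_j,\qquad\text{so that}\qquad\Phi(rb)-P(b)=r^d\sum_{j\ge0}r^{|j-d|}\,\Phi_j(b).
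\]
The Poisson kernel $Q(\theta)=\sum_{l\in\mathbb Z}r^{|l|}e^{\mathrm il\theta}$ is nonnegative and has mean $1$. Hence, for $0<\tau<1$,
\[
\Big|\sum_{j\ge0}\tau^jr^{|j-d|}\Phi_j(b)\Big|=\Big|\frac1{2\pi}\int_0^{2\pi}\Phi(\tau e^{\mathrm i\theta}b)\,e^{-\mathrm id\theta}\,Q(\theta)\,\mathrm d\theta\Big|\le M.
\]
Cauchy's estimates for $z\mapsto\Phi(zb)$ give $|\Phi_j(b)|\le M$, so we may let $\tau\uparrow1$. By \eqref{eq:rd}, $|\Phi(rb)-P(b)|\le Mr^d<\eps$. By Lemma~\ref{lem:holo}, $|\Phi(rb)-F(b)|\le\eps$.
\end{proof}

\end{document}
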